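\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title{\Large\bf Forcing generalized quasirandom graphs: a polynomial discrepancy approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every kernel with $q$ steps is determined, among all kernels, by the densities of graphs with $O(q^{4/3}\log^3q)$ vertices. This improves the bound $4q^2-q$ of Grzesik, Kr\'al' and Pikhurko, who asked whether $o(q^2)$ vertices suffice. We first turn squares of polynomials in the parameters of a step kernel into linear combinations of densities of small graphs. We then construct economical polynomials separating any two step kernels. The construction leaves large symmetric families of steps unlabelled, and rests on the way alternating groups can act on a coloured graph.
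\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

A \emph{kernel} is a bounded symmetric measurable function $U:[0,1]^2\to\R$, and a \emph{graphon} is a kernel with values in $[0,1]$. The density of a finite simple graph $F$ in $U$ is
\[
t(F,U)=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}U(x_i,x_j)\,dx .
\]
Two kernels are \emph{weakly isomorphic} if all their densities agree; see \cite{L} for the general theory. A kernel has \emph{$q$ steps} if it is a.e.\ constant on the products of the parts of a partition of $[0,1]$ into $q$ sets, and $q$ is minimal. It is then described by a symmetric $q\times q$ matrix $A$ with distinct rows and by the vector $p$ of the (positive) measures of the parts. Step graphons are the limits of generalized quasirandom graphs, known in statistics as stochastic block models.

Let $f(q)$ be the least $n$ such that any kernel sharing with a $q$-step kernel $U$ the densities of all graphs on at most $n$ vertices is weakly isomorphic to $U$. For $q=1$, the theorem of Chung, Graham and Wilson \cite{CGW} says that the edge and the $4$-cycle determine a constant graphon. Lov\'asz and S\'os \cite{LS} treated general $q$ with graphs on $(10q)^q+q$ vertices, and Lov\'asz \cite[Theorem 5.33]{L} lowered this to $4(2q+3)^8$. Grzesik, Kr\'al' and Pikhurko \cite{GKP} proved that $f(q)\le 4q^2-q$ for $q\ge2$. They left open whether $o(q^2)$ vertices suffice, for kernels or even for graphons.

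\subsection{Purpose of this paper}

We answer this question with sums of squares resembling one that Arras, Azmoodeh, Poly and Swan \cite{AAPS} used in a quite different setting. To recognize a quadratic form in Gaussian variables with eigenvalues $\alpha_1,\dots,\alpha_q$, they sum the polynomial $(x\prod_i(x-\alpha_i))^2$ of \cite{NP} over the spectrum of a competitor. The resulting \emph{discrepancy} is a sum of squares and also a linear combination of finitely many cumulants. It confines the spectrum to $q$ values, and a Vandermonde argument then recovers the multiplicities.

Here densities replace cumulants, and three questions arise. (Q1) Which discrepancy confines a kernel to $q$ steps? (Q2) Which sums of squares can be expressed through small graphs? (Q3) Do these sums separate all pairs of step kernels?

\subsection{Overview of the results}

Section \ref{s:disc} answers (Q1) with a generalized Vandermonde determinant, on $4q+2$ vertices, and uses the same determinant to answer (Q2). Section \ref{s:main} deals with (Q3), which is the main difficulty, and proves that
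\[
f(q)=O(q^{4/3}\log^3q).
\]
The statements, a sketch of the argument and two applications are in Sections \ref{s:res}--\ref{s:app}. The proofs follow. Logarithms are in base $2$, and implied constants are absolute.

\section{A discrepancy for step kernels}\label{s:disc}

\subsection{Overview of known results}

When the parts have distinct degrees, linear bounds are available: $8q-4$ by Spencer \cite{Sp}, and $2q+1$ in \cite{GKP}. In general, the proof in \cite{GKP} first forces $q$ steps by a product over all pairs of parts, taken from \cite{L}. It then takes about $q$ copies of each part and labels the parts by Lagrange interpolation in the entries of $A$. Each of these operations uses order $q^2$ vertices. We keep the idea of copying the parts, but replace both operations. A related quantity, the total degree of polynomials separating weighted graphs, is studied in \cite{HDPD}.

\subsection{Counting the steps}

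A \emph{tree} $T$ on $\{1,\dots,n\}$ assigns a parent $j^-<j$ to each $j\ge2$. For $z=(z_2,\dots,z_n)$ put $f_1=1$, $f_j(x)=f_{j^-}(x)U(x,z_j)$, and
\[
D_{T,z}(x_1,\dots,x_n)=\det\big[f_j(x_i)\big]_{i,j\le n}.
\]
Each term of this determinant contains each factor $U(x_i,z_j)$ at most once. Hence
\[
\Delta_n(U)=\sum_T\iint\Big(\int D_{T,z}(x)D_{T,z'}(x)\,dx\Big)^2dz\,dz'
\]
is a linear combination of densities of simple graphs on $4n-2$ vertices.

\begin{lem}\label{l:det}
If the rows $U(x_1,\cdot),\dots,U(x_n,\cdot)$ are distinct in $L^2$, then for some $T$ we have $D_{T,z}(x)\ne0$ on a set of $z$ of positive measure. Moreover, $\Delta_n(U)=0$ if and only if $U$ has fewer than $n$ steps.
\end{lem}

\begin{proof}
View $f_1,\dots,f_j$ as vectors of $\R^n$, and suppose they are independent, with $j<n$. For $y$ in any set of full measure, the vectors $(U(x_i,y))_i$ separate the coordinates, so they generate the unital algebra $\R^n$. The span of $f_1,\dots,f_j$ contains $1$, so it cannot be stable under multiplication by almost all of them. Thus, for some parent, a set of $z_{j+1}$ of positive measure makes $f_1,\dots,f_{j+1}$ independent. Induction and Fubini's theorem give the first claim.

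Next, $\Delta_n(U)=0$ means that the Hilbert--Schmidt operators with kernels $D_{T,z}(x)$ vanish. By the first claim, this happens exactly when $n$ independent random rows are a.s.\ not all distinct, that is, when $U$ has fewer than $n$ steps.
\end{proof}

\subsection{From polynomials to graphs}

\begin{prop}\label{p:copy}
Let $r\ge2$ be even. Let $r\le n_i\le r+r^2$, $\alpha_{ij}\le n_in_j$ for $i<j$, and $\alpha_{ii}\le\binom{n_i}2$ be nonnegative integers. There is a linear combination of densities of simple graphs on $\sum_in_i+O(rq\log q)$ vertices whose value at any $q$-step kernel $U$, with parameters $(A,p)$, is
\[
C(U,r)\sum_{\sigma\in S_q}\prod_ip_{\sigma i}^{\,n_i}\prod_{i\le j}A_{\sigma i,\sigma j}^{\,\alpha_{ij}},
\]
where $C(U,r)>0$ depends only on $U$ and $r$.
\end{prop}

\begin{proof}
Take vertices $x^s_i$, for $s\in\mathbb Z/r$ and $i\le q$. For $n_i-r$ of the pairs $(s,t)$ with $1\le t\le r$, take a further vertex $y_i^{s,t}$. These are the $n_i$ \emph{copies} of $i$. Put $\alpha_{ij}$ edges between the copies of $i$ and those of $j$.

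Let $J_0=\{1,\dots,q\}$. For $1\le b\le\lceil\log(q+1)\rceil$, let $J_b$ consist of the $i$ whose $b$th binary digit is $1$. For each $b\ge0$ and $0\le t\le r$ we form $r$ disjoint $q$-tuples, indexed by $s$. The $i$th member of the $s$th tuple is $x_i^s$, except that for $i\in J_b$ it is $x_i^{s+1}$ if $t=0$, and $y_i^{s,t}$ if $t\ge1$ and this vertex exists. For each $(b,t)$ take $q-1$ new vertices $z$ and multiply the integrand by
\[
\sum_T\int\prod_sD_{T,z}(s\text{th tuple})\,dz .
\]
Since the $r$ tuples are disjoint, no multiple edge arises.

The product of these factors vanishes unless every tuple meets all $q$ parts. In that case each $x^s$ meets all parts, and $x^s,x^{s+1}$ occupy the same parts on each $J_b$. So $x^s_i$ lies in a part $\sigma i$ independent of $s$. The same argument puts $y_i^{s,t}$ in the part $\sigma i$. Each factor then equals $\sum_T\int D_{T,z}(x^0)^rdz$. As $r$ is even, this does not depend on $\sigma$, and it is positive by Lemma \ref{l:det}.
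\end{proof}

\section{Bypassing the labelling of the steps}\label{s:main}

\subsection{Main result}\label{s:res}

\begin{thm}\label{t:main}
There is a constant $C$ with the following property. Let $U$ be a kernel with $q\ge2$ steps and $U'$ any kernel. If $t(F,U)=t(F,U')$ for all simple graphs $F$ on at most $Cq^{4/3}\log^3q$ vertices, then $U$ and $U'$ are weakly isomorphic.
\end{thm}

We deduce this from an algebraic statement.

\begin{thm}\label{t:poly}
Let $q$ be large. Let $(A,p)$ and $(A',p')$ each consist of a real symmetric $q\times q$ matrix and a vector of $\R^q$, and suppose they are not relabellings of each other. There are a polynomial $\Pi$, vanishing at all relabellings of exactly one of the two pairs, and a set $H$ of $O(q^{2/3}\log q)$ indices, such that:
\begin{enumerate}
\item[(i)] the degree of $\Pi$ in the entry $(i,j)$ is $O(q^{2/3}\log^3q)$ if $i,j\notin H$, and $O(q)$ otherwise;
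\item[(ii)] its degree in each $p_i$ is $O(q^{2/3}\log q)$, and its total degree in $p$ is $O(q^{4/3}\log^3q)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \cite{GKP} we may take $q$ large. Comparing $\Delta_q$ and $\Delta_{q+1}$ shows that $U'$ has $q$ steps. Suppose its parameters are not a relabelling of those of $U$, and take $\Pi$ and $H$ from Theorem \ref{t:poly}. Let $r$ be even and close to a large constant times $q^{1/3}\log^{3/2}q$. Put $a_i=r+\lceil q^{2/3}\rceil$ for $i\in H$, and $a_i=r$ otherwise. Proposition \ref{p:copy} applies to each monomial $A^\alpha p^\beta$ of $\Pi^2$, with $n_i=a_i+\beta_i$. Hence the discrepancy
\[
C(U,r)\sum_{\sigma\in S_q}\Pi(A^\sigma,p^\sigma)^2\prod_ip_{\sigma i}^{\,a_i},
\]
where $(A^\sigma,p^\sigma)$ is the pair relabelled by $\sigma$, is a linear combination of densities of graphs on $O(q^{4/3}\log^3q)$ vertices. It vanishes for one kernel and is positive for the other, a contradiction.
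\end{proof}

\begin{rem}\rm
We do not determine the true order of $f(q)$, and we do not claim that the exponent $4/3$ is optimal. The proof depends on the classification of finite simple groups through the results (B) and (M) quoted in Section \ref{s:groups}.
\end{rem}

\subsection{Idea behind the proof}

Sorting $m$ distinct numbers by a polynomial requires degree of order $m^2$, whereas comparing two multisets of $m$ numbers requires only degree $m$. We therefore sort only where the symmetry is small.
\begin{itemize}
\item Steps 1 and 2: about $q^{2/3}$ reference rows determine the matrix outside a sparse graph. This reduces $S_q$ to the automorphism group of a coloured graph.
\item Step 3: a vertex can depend on at most two indices permuted by alternating groups of degree above $4q^{1/3}$. Orbits that look like grids in these indices can be sorted.
\item Step 4: the other large alternating groups permute families of interchangeable blocks. Polynomials in differences of variables reveal the symmetries of all blocks at once, without identifying any block.
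\item Step 5: after this, one block leaves few possibilities for its whole family, and a few more blocks decide between them.
\end{itemize}

\subsection{Applications: quasirandomness and block models}\label{s:app}

\begin{cor}
Let $U$ be a graphon with $q\ge2$ steps and let $n\ge Cq^{4/3}\log^3q$.
\begin{enumerate}
\item[(a)] A sequence of graphs converges to $U$ as soon as the densities of the graphs on at most $n$ vertices converge to their values in $U$.
\item[(b)] The law of the random graph on $n$ nodes sampled from $U$ determines $U$ among all graphons, up to weak isomorphism.
\end{enumerate}
\end{cor}

Part (a) follows from Theorem \ref{t:main} and the compactness of the space of graphons \cite{L}. Part (b) holds because $t(F,U)$ is the probability that the sample contains all edges of a given labelled copy of $F$. No genericity is required.

\subsection{Interpolation with small degrees}

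A \emph{colouring} of a finite set $X$ is a map $\omega:X\to\R$. Its \emph{content} on $B\subset X$ is the multiset of its values on $B$. The \emph{load} of a polynomial in the variables $(t_x)_{x\in X}$ is its largest degree in a single variable.

We build polynomials factor by factor. Given a finite set of colourings, the \emph{survivors} are those at which the current product is nonzero. If all survivors have the same content on $B$, we can \emph{pin} a colour $c$ on $B$ according to any survivor $\omega$, by means of the factor
\begin{equation}\label{e:pin}
\prod_{x\in B,\ \omega(x)\ne c}(t_x-c).
\end{equation}
It has load $1$, and the new survivors are those that have $c$ at the same places of $B$ as $\omega$. If instead two orbits of colourings have different contents on an invariant set $B$, a factor \eqref{e:pin} separates them: choose $c$ rarer in $\omega$ than in the other orbit. We use this second remark without further mention.

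We also use the following triangularity principle.
\begin{quote}
(T) Suppose a linear space of functions on a finite set $Z$ contains, for each nonempty $Z'\subset Z$, a function with exactly one nonzero value on $Z'$. Then it contains all functions on $Z$.
\end{quote}

\begin{lem}\label{l:content}
Let $B=B_1\sqcup\dots\sqcup B_k$. Consider colourings with a given content on $B$ whose tuple of contents on the $B_i$ lies in a finite set $Z$. On these colourings, the indicator of any given tuple is a polynomial of load at most $2\log|Z|$ which is symmetric within each $B_i$.
\end{lem}

\begin{proof}
Start from all colourings whose tuple lies in $Z'\subset Z$. While two tuples survive, some colour is distributed among the $B_i$ in more than one way. Pin it according to a survivor whose distribution is shared by at most half of the surviving tuples. After at most $\log|Z|$ factors, one tuple survives. Square the product, average it over the permutations preserving each $B_i$, and apply (T).
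\end{proof}

\subsection{Large alternating sections}\label{s:groups}

From now on $q$ is large, $V=\{1,\dots,q\}$, and
\[
d=\lceil q^{1/3}\rceil,\qquad K=\lceil4q^{1/3}\rceil,\qquad L=\lceil q^{2/3}\rceil,\qquad \kappa\in\{K,L\}.
\]
A group is \emph{tame} if it has no section $A_m$ with $m>\kappa$. Throughout, $G$ is \emph{closed}, meaning that it is the full automorphism group of a colouring of $V^2$. The stabilizer in $G$ of a colouring of vertices or pairs, or of a partition of vertices, is again closed. We write $G_B$ for the setwise stabilizer of $B$. We quote three results.

\begin{itemize}
\item[(J)] \cite[Theorem 5.2A]{DM}. For large $m$, a subgroup of $A_m$ of index less than $\binom m3$ lies between the pointwise and the setwise stabilizer of a set of at most two points.
\item[(B)] Babai's Unaffected Stabilizer Theorem \cite{B}. Let a permutation group of degree $n$ map onto $A_m$, with $m>\max(8,2+\log n)$. Let $Y$ be the set of points whose stabilizers map onto $A_m$. Then the pointwise stabilizer of $Y$ maps onto $A_m$.
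\item[(M)] \cite[Theorem 1.1]{M}. A primitive group of degree $n$ has order at most $n^{1+\log n}$, or is one of four Mathieu groups, or lies between $A_m^k$ and $S_m\wr S_k$, with $n=\binom mj^k$ for some $j$.
\end{itemize}
By (M), a tame primitive group $P$ of degree at most $2q^2$ satisfies
\begin{equation}\label{e:prim}
\log|P|=O(\kappa\log q).
\end{equation}

A \emph{component} of $G$ (at level $\kappa$) is a subnormal subgroup $\Lambda$ having a unique maximal normal subgroup $M_\Lambda$, with $\Lambda/M_\Lambda=\Alt(I_\Lambda)$ and $m=|I_\Lambda|>\kappa$. Components are perfect. The pairs $(\Lambda,i)$ with $i\in I_\Lambda$ are called \emph{labels}, and $G$ permutes them by conjugation.

By (J), each vertex $v$ has a \emph{support} $\supp_\Lambda v\subset I_\Lambda$ of size at most two: the image of $\Lambda_v$ lies between the pointwise and setwise stabilizers of this set. These indices give the \emph{labels of $v$}. The support of a pair of vertices is the union of their supports. Put $V_S=\{v:\supp_\Lambda v\subset S\}$. Applying (B) to the preimage of $\Alt(I_\Lambda\setminus S)$, we get for $|S|\le8$:
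\begin{equation}\label{e:babai}
\text{every element of $\Alt(I_\Lambda\setminus S)$ lifts to an element of $\Lambda$ fixing $V_S$ pointwise.}
\end{equation}
For $S=\emptyset$ these lifts form a normal subgroup not contained in $M_\Lambda$, so $\Lambda$ fixes every point of empty support. The same holds for any action of $\Lambda$ on at most $q$ points.

\begin{lem}\label{l:comp}
\begin{enumerate}
\item[(a)] The quotient of a permutation group of degree $q$ by the subgroup generated by its components is tame.
\item[(b)] Two components are nested or normalize each other. A component normalizes no component properly contained in it.
\item[(c)] For every vertex $v$, $\prod_\Lambda\binom{|I_\Lambda|}{|\supp_\Lambda v|}\le q$.
\end{enumerate}
\end{lem}

By (c), a vertex has at most two labels at level $K$, and only one if it is moved by a component at level $L$.

\begin{proof}
(a) A minimal subnormal subgroup covering a composition factor $A_m$, $m>\kappa$, is a component. So the quotient has no such factor. Each of its composition factors occurs in a primitive group of degree at most $q$. By (M), such a factor can have a section $A_m$ with $m>\kappa$ only if it is alternating.

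(b) The first claim is a classical property due to Wielandt \cite{W}; we recall the proof. Let $\Lambda\not\le\Lambda'$ and $J=\langle\Lambda,\Lambda'\rangle$. Let $J_0<J$ be the normal closure of $\Lambda'$ in $J$. Every $J$-conjugate of $\Lambda$ maps onto the perfect group $J/J_0$. If $\Lambda$ and $\Lambda^g$ normalize each other, then $[\Lambda,\Lambda^g]$ is normal in both and maps onto $J/J_0$, so it equals both. Climbing a subnormal series gives $\Lambda\trianglelefteq J$.

If $\Lambda$ normalized $\Lambda'<\Lambda$, the kernel of its action on $I_{\Lambda'}$ would be a maximal normal subgroup not containing $\Lambda'$. But $\Lambda'\le M_\Lambda$.

(c) List the components moving $v$ as $\Lambda_1,\Lambda_2,\dots$, by decreasing order. For $s<t$, the group $\Lambda_t$ normalizes $\Lambda_s$ and $[\Lambda_s,\Lambda_t]\le M_{\Lambda_s}$, so $\Lambda_t$ fixes the labels of $\Lambda_s$. Hence $\supp_{\Lambda_s}$ maps the orbit of $v$ under $\langle\Lambda_s,\Lambda_{s+1},\dots\rangle$ onto all sets of size $|\supp_{\Lambda_s}v|$. Its fibres have equal sizes, and one contains the orbit of $v$ under $\langle\Lambda_{s+1},\dots\rangle$.
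\end{proof}

Closedness now supplies odd permutations. The gluing argument below imitates Moore's proof that simplicial groups are Kan complexes; see \cite{May}. Fix $\Lambda$. An \emph{isomorphism over} a bijection $\pi:S\to S'$ is a bijection $V_S\to V_{S'}$ that preserves the colouring of pairs defining $G$, fixes $V_\emptyset$ pointwise and acts on supports by $\pi$. We write $S-i$ for $S\setminus\{i\}$.

\begin{lem}\label{l:glue}
Let $i\neq j$ be in $I=I_\Lambda$.
\begin{enumerate}
\item[(a)] There is an element of $G$ over the transposition $(i\,j)$ that fixes $V_{I-i-j}$ pointwise. We call it a \emph{local transposition}.
\item[(b)] If $\delta\in G$ is over the identity and fixes $V_{I-i-j}$ pointwise, then some element of $G$ over the identity fixes $V_{I-i}$ pointwise and agrees with $\delta$ on $V_{I-j}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\in S$ and $b\notin S$, a \emph{move} is an isomorphism on $V_S$ that replaces $a$ by $b$ and fixes $V_{S-a}$ pointwise. By \eqref{e:babai}, moves exist when $|S|\le9$. Consider the following statement.
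\begin{quote}
$C(n,r)$. Let $|S|=n$, $j\in S$ and $J\subset S-j$ with $|J|=r$. Let $\pi:S\to S'$ be a bijection, equal to the identity if $r\ge1$. Let $u$ be an isomorphism over $\pi$ on $V_{S-j}$, trivial on $V_{S-j-i}$ for all $i\in J$. Then $u$ extends to an isomorphism over $\pi$ on $V_S$, trivial on $V_{S-i}$ for all $i\in J$.
\end{quote}
For $r\ge3$ this is clear, because every support misses an element of $J$, so that $u$ is trivial. Let $r\le2$ and $n\ge10-r$. Assume that moves exist on sets of size $n-1$, and that $C(n-1,r')$ holds for all $r'>r$. We prove $C(n,r)$.

Choose four indices $k\in S\setminus(J\cup\{j\})$ and treat them in turn. Take moves $s:V_{S-k}\to V_{S-j}$ and $s':V_{S'-\pi k}\to V_{S'-\pi j}$, with $s'=s$ if $r\ge1$. Then $u_k=s'^{-1}us$ is an isomorphism over $\pi$ on $V_{S-k}$. It agrees with $u$ on $V_{S-j-k}$ and is trivial on $V_{S-k-i}$ for $i\in J$.

We correct $u_k$ so that it agrees with the earlier $u_{k'}$, one at a time. The automorphism $u_k^{-1}u_{k'}$ of $V_{S-k-k'}$ is trivial on $V_{S-k-k'-i}$ whenever $i\in J$, or $i=j$, or $i$ is an index already dealt with. By $C(n-1,r')$ it extends to $V_{S-k}$ with the same trivialities. Compose $u_k$ with this extension.

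We now have compatible isomorphisms on five sets of the form $V_{S-k}$. Two vertices involve at most four indices, so they lie in a common one of these sets. The isomorphisms therefore glue, and $C(n,r)$ follows.

Applied to the identity of $V_{S-a}$, the statement $C(n,0)$ produces moves on sets of size $n$. By induction, moves exist on all proper subsets of $I$, and $C(m,0)$ and $C(m,1)$ hold. For (a), extend a move $V_{I-i}\to V_{I-j}$ by $C(m,0)$. Part (b) is $C(m,1)$.
\end{proof}

\begin{rem}\label{r:sparse}\rm
Let $\Sigma\subset V^2$ be symmetric and $G$-invariant, with at most $3d$ pairs in each row. If a component at level $L$ moves $(u,v)\in\Sigma$, then $u$ and $v$ have the same single label. Otherwise local transpositions would fix one end and send the other to more than $3d$ vertices.
\end{rem}

\begin{definition}
A $G$-invariant set $X\subset V\sqcup V^2$ is \emph{simple} (at level $\kappa$) if all supports of its points have size at most one, the components moving any of its vertices form a chain, and each of its pairs is moved by at most one component.
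\end{definition}

Let $X$ be simple. The \emph{family} of $\Lambda$ is the set $Y$ of points of $X$ moved by $\Lambda$, provided it is nonempty. Its \emph{blocks} are the sets $Y_i=\{x\in X:\supp_\Lambda x=\{i\}\}$, and we number them $Y_1,\dots,Y_m$. Distinct conjugate components have disjoint families. So families and blocks are \emph{nodes}, that is, sets whose $G$-translates are equal or disjoint.

Let $G^X$ be the group induced on $X$, and let $P_i$ consist of its elements that move only points of $Y_i$. Let $W_Y\le G^X$ be generated by the $P_i$ and the local transpositions. The \emph{pieces} of $X$, or of a block, are the maximal families it contains and its remaining points.

\begin{lem}\label{l:fam}
\begin{enumerate}
\item[(a)] $W_Y$ is the full wreath product $P_1\wr S_m$, acting on $Y$ and fixing $X\setminus Y$.
\item[(b)] Let $\approx$ be a $G$-invariant equivalence relation on $X$. If $\delta\in G_{Y_1}$ and $\delta x\approx x$ on $Y_1$, then there is $\nu\in W_Y$ with $\delta x\approx\nu x$ on $Y$.
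\item[(c)] If a node meets both $Y_1$ and $X\setminus Y_1$, it is stabilized by the lifts to $G$ of $S_m\le W_Y$.
\item[(d)] Two distinct families are disjoint, or one of them, called \emph{inner}, lies in a block of the other. Inner families contain no further families, and their blocks consist of at most $q/\kappa^2$ vertices.
\item[(e)] If $Z$ is $X$ or a block, then $G_Z$ induces a tame group on the pieces of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix local transpositions $\tau_j$ over $(1\,j)$. By Lemma \ref{l:glue}(b), the product of two local transpositions over $(1\,j)$ acts on $X$ as an element of $P_1\times P_j$. In particular, after multiplication by an element of $P_1$, each $\tau_j$ acts on $X$ as an involution exchanging $Y_1$ and $Y_j$. These involutions and $P_1$ generate a wreath product containing all local transpositions over $(1\,j)$. The other local transpositions are conjugate to these by the $\tau_i$.

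(b) The element $\delta$ normalizes $W_Y$. For $x\in Y_1$ we have $\delta\tau_ix\approx(\delta\tau_i\delta^{-1})x$. So on each block $\delta$ agrees, up to $\approx$, with an element of $W_Y$. By (a), these restrictions combine into one element of $W_Y$.

(c) An element fixing a point of a node stabilizes the node. The stabilizers in $S_m$ of a point of $Y_1$ and of a point outside $Y_1$ generate $S_m$.

(d) Families $Y,Y'$ that meet come from components $\Lambda'<\Lambda$, and $Y'$ consists of vertices. So $\Lambda'$ has at most $q$ conjugates. By Lemma \ref{l:comp}(b), $\Lambda$ moves $\Lambda'$ in its action on them. Hence $\Lambda'$ has a nonempty support in $I_\Lambda$, of size at most two. If $Y'$ met two blocks, then by (c) lifts of all transpositions would normalize $\Lambda'$ and $\Lambda$, and so preserve this support. This is impossible. Thus $Y'$ lies in one block and has more than $\kappa$ disjoint translates. The rest follows from Lemma \ref{l:comp}(c).

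(e) Let $R$ be generated by the components. By Lemma \ref{l:comp}(a), it suffices to consider $R\cap G_Z$. For $Z=X$, the group $R$ preserves every piece. Blocks of inner families have fewer than $\kappa$ points. Let $Z=Y_1$ with $Y$ not inner. Then $R$ acts on $Y$ through $\Lambda$, and by \eqref{e:babai} the stabilizer of $Y_1$ in $\Lambda$ acts on $Y_1$ through $M_\Lambda$. The components of $M_\Lambda$ preserve every piece of $Y_1$, so Lemma \ref{l:comp}(a) applies again.
\end{proof}

Let $N$ be generated by all the groups $W_Y$. The next result identifies a colouring up to $N$, without sorting the families.

\begin{prop}\label{p:int}
Let $X$ be simple at level $\kappa$. Let $\mathcal C$ be a union of at most $2^E$ orbits of colourings of $X$ under $G$, all with the same content. Assume that for every family $Y$ and every $\omega\in\mathcal C$, the colourings
\[
(\omega\circ\gamma)|_Y,\qquad\gamma\in G_{Y_1},\quad\omega\circ\gamma=\omega\text{ on }Y_1,
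\]
lie in at most $2^\rho$ orbits of $W_Y$. Then the indicator of any $N$-orbit in $\mathcal C$ is a polynomial of load $O\big((E+\rho+\kappa\log q)\log q\big)$.
\end{prop}

\begin{proof}
Put $n=|X|\le2q^2$. For a node $B$, let $N_B$ be generated by the $W_Y$ with $Y\subset B$. Consider the restrictions to $B$ of members of $\mathcal C$ that have a given content on $B$. Let $\lambda(B)$ be the least load with which, for any content, $N_B$-invariant polynomials give the indicators of all $N_B$-orbits of these restrictions. For a single point, $\lambda=0$.

\emph{From a set to its pieces.} Let $Z$ be $X$ or a block. Split $Z$ into the unions of the $G_Z$-orbits of pieces, and split each of these along a maximal chain of block systems. This gives a tree of nodes, of depth $O(\log q)$, whose leaves are the pieces. The stabilizer of a node $B$ induces on its children a group $P$ that is trivial, or primitive and tame. Since $B$ has at most $n$ translates, the tuple of contents on the children takes at most $2^En|P|$ values. Apply Lemma \ref{l:content} and multiply by indicators for the children. By \eqref{e:prim},
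\begin{equation}\label{e:rule1}
\lambda(Z)\le O\big((E+\kappa\log q)\log q\big)+\max_{Y\text{ a piece of }Z}\lambda(Y).
\end{equation}

\emph{From a family to its blocks.} Call a $W_Y$-orbit of colourings of $Y$ a \emph{state}. By Lemma \ref{l:fam}(a), a state is the multiset of the $P_1$-orbits of the colourings of the $m$ blocks. Start from any nonempty set of states with a common content. We isolate one of them in two stages.

First we fix the \emph{census}, that is, the multiset of the contents of the blocks. It takes at most $2^En$ values. Two different censuses still differ when only $\log(2m)$ suitable colours are counted. Indeed, their difference is a nonzero signed measure on at most $2m$ contents. Repeatedly choose a colour whose multiplicity varies among these contents, and keep those where it takes its least frequent value, until one content is left. Pinning the chosen colours on $Y$ according to a suitable survivor halves the number of surviving censuses. So the census is fixed with load $(E+\log n)\log(2m)$.

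Next, given a survivor $\omega$ and a content $\mu$, we \emph{inspect} $\mu$ as follows. On each block where the content of $\omega$ is not $\mu$, use a factor that vanishes at the content $\mu$ but not at $\omega$. An elementary symmetric polynomial minus a constant will do. As the census is fixed, all survivors now have content $\mu$ on the same blocks. On each of these blocks, use the indicator of the $N_{Y_i}$-orbit of $\omega$. This fixes the part of the state formed by the blocks of content $\mu$.

Inspect first the content of some survivor on $Y_1$. Write each survivor as $\omega_0\circ g$, with $\omega_0$ one of at most $2^E$ representatives. Two survivors with the same $\omega_0$ and the same $gY_1$ differ by an element of $G_{Y_1}$, and agree on $Y_1$ up to $N_{Y_1}\le W_Y$. So at most $2^{E+\rho}n$ states survive. While two states survive, they differ on the blocks of some content $\mu$. Inspecting $\mu$ according to a suitable survivor halves the number of states.

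Each block receives at most one indicator. Squaring, averaging over $W_Y$ and using (T), we get
\[
\lambda(Y)\le2\lambda(Y_1)+O\big((E+\log q)\log q+\rho\big).
\]
Families are nested to depth at most two, so this and \eqref{e:rule1} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:poly}}

Regard the two pairs as colourings $w,w'$ of $V\sqcup V^2$. The variables attached to $(u,v)$ and $(v,u)$ are identified at the end, which at most doubles the load. We start from the group $S_q$, and make a sequence of \emph{reductions}.

A reduction from $G$ to $G'\le G$ is a polynomial, not identically zero on the $G$-orbits of $w$ and $w'$, whose survivors in each of these orbits lie in a single $G'$-orbit. If one of the two orbits has no survivor, we stop. Otherwise we replace $w,w'$ by survivors and continue with $G'$. A polynomial that makes a $G$-equivariant function of the colouring constant on the survivors is a reduction to the stabilizer of its value.

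Suppose that the last polynomial is nonzero at a point $\omega$ of one current orbit and vanishes on the other. Translate each earlier polynomial, by an element of the group to which it reduced, so that it is nonzero at $\omega$. The product of all these polynomials is the required $\Pi$.

\medskip\noindent{\bf Step 1}: (Reference rows) In this step we consider only the matrices, starting from all relabellings of $A$ and $A'$. We maintain a list of \emph{references}, whose rows are the same for all survivors. They partition $V$ into \emph{atoms}, two vertices being in the same atom if their entries in these rows agree. The \emph{deviation} of a row is the number of its entries that differ from its most frequent colour on their atom, with ties broken arbitrarily.

While some survivor has a row $u$ of deviation at least $d$, make $u$ a reference according to that survivor. The content of a row takes at most $2q$ values, so Lemma \ref{l:content} fixes it with load $O(\log q)$. Then pin all its colours, with load at most $q$ on that row. The sum $\sum_v\log|\text{atom of }v|$ drops by at least $d$. So the final set $H$ of references has size $k\le q\log q/d$.

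The \emph{origin} of a survivor records which matrix it relabels and which vertices of that matrix are the references. There are at most $2q^k$ origins, and the origin determines the contents on all products $C\times C'$ of atoms. Fix these contents by Lemma \ref{l:content}, with load $O(k\log q)$.

Take a survivor, and let $\mathcal D(C,C')$ be the set of most frequent colours of the rows and columns of $C\times C'$. Each row and column of this rectangle has at most $d$ colours. If $|C'|<2d$, the rectangle therefore has at most $2d^2$ colours. If $|C'|\ge2d$, the most frequent colour of a row appears in at least half of the columns, so the rows contribute at most $2d$ colours. The same holds for columns, and $|\mathcal D(C,C')|=O(d^2)$. Pin these colours on each $C\times C'$.

The entries not pinned form a symmetric set $\Sigma$ with fewer than $d$ pairs in each row. Let $G_1$ be the closed group preserving each atom, the set $\Sigma$ and the entries outside $\Sigma$. Survivors with the same origin lie in the same $G_1$-orbit.

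By Lemma \ref{l:comp}(c) and Remark \ref{r:sparse}, $X=V\sqcup\Sigma$ is simple at level $L$. Each block has at most $d$ vertices, so Lemma \ref{l:fam}(b) allows $\rho=d\log q$. Give the vertices a constant colour and apply Proposition \ref{p:int} with $E=1+k\log q$. After relabelling, and possibly exchanging the two pairs, we find that $A$ survives and that \emph{all surviving matrices lie in the orbit of $A$ under $N\le G_1$}. The load used so far satisfies (i).

\medskip\noindent{\bf Step 2}: (A canonical group) The group $G_1$ depends on the references. We need instead a group containing both $N$ and $\Aut A$.

Call two vertices \emph{close} if their rows in $A$ differ in at most $2d$ places. Call a vertex \emph{popular} if at least $L/2$ vertices are close to it. Let $u,v$ be popular, and let $S,S'$ be sets of at least $L/2$ vertices close to $u$ and to $v$ respectively. For independent uniform $u'\in S$ and $v'\in S'$,
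\[
A(u',v)=A(u',v')=A(u,v')\quad\text{with probability at least }1-8d/L .
\]
So one colour $\delta(u,v)$ equals $A(u',v)$ for more than $3/4$ of the $u'$, and $A(u,v')$ for more than $3/4$ of the $v'$. It depends neither on $S$ nor on $S'$.

Let $\Sigma^*$ be the set of pairs of popular vertices with $A(u,v)\ne\delta(u,v)$. It is symmetric. It has at most $3d$ pairs in each row $u$, since at each of them $3/4$ of the rows in $S$ differ from the row $u$. Let $G$ be the closed group preserving $\Sigma^*$ and the entries of $A$ outside $\Sigma^*$. Clearly $\Aut A\le G$.

We check that $N\le G$. Pairs with no end in a family are fixed by $N$. Let $u$ lie in a family. Its images under local transpositions are close to it, so $u$ is popular. Take these images as $S$. For popular $v$, we get $\delta(u,v)=A(u^*,v)$ for any $u^*\in Nu$ outside the block of $v$. Here $(u^*,v)\notin\Sigma$, so $\delta$ is $N$-invariant on these pairs, and its value is one of the colours pinned on the rectangle containing $(u,v)$. If $(u,v)\in\Sigma$, then $v$ lies in the block of $u$, and hence $(u,v)\in\Sigma^*$. If $(u,v)\notin\Sigma$, both $A$ and $\delta$ are constant on its $N$-orbit. Thus $N\le G$.

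Two surviving relabellings of the same pair differ by an element of $N\cdot\Aut A\cdot N\subset G$. Hence Step 1 is a reduction from $S_q$ to $G$.

From now on we keep a closed group $G$ and an invariant \emph{active} set $X$, initially $V\sqcup\Sigma^*$. Outside $X$, the colourings $w$ and $w'$ agree and are $G$-invariant. To \emph{reveal} an orbit is to make the colouring on it the same for all survivors. We then reduce to the stabilizer of this colouring and remove the orbit from $X$. Unless stated otherwise, components are at level $K$.

\medskip\noindent{\bf Step 3}: (Revealing grids) Call an orbit $O\subset V$ a \emph{grid} if its points have two labels, belonging to the same component or to two components that normalize each other. \emph{A grid can be revealed with total degree $O(K|O|\log^2q)$ and load $O(q^{2/3})$.}

Partition $O$ into $\ell$ \emph{windows} according to the components moving its points. Partition each window into \emph{cells} according to the labels; the cells have a common size $\sigma$. The cells of a window $Q$ are indexed by $I\times J$, or by the $2$-subsets of $I=J$, where $K<a=|I|\le b=|J|$. Since $\ell ab\sigma\le3q$, we have $\ell\sigma\le K$ and $b\le K^2$.

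The contents on the windows take at most $2\,\ell!$ values, so Lemma \ref{l:content} fixes them with load $O(K\log q)$. Now treat each window $Q$ in turn. Let $c(i,j)$ be the content of the cell $(i,j)$, with $c(j,j)=\emptyset$ when $I=J$. Put $h=\lceil a/K\rceil$.

We choose reference columns $j\in J$, whose arrays $c(\cdot,j)$ are the same for all survivors and partition $I$ into atoms. While some column of some survivor would create at least $h$ new atoms, make it a reference according to that survivor. This takes two uses of Lemma \ref{l:content}. The first fixes the content of the column, with load $O(\log q)$ on $Q$. The second fixes the contents of its cells, with load $O(a\log q)$ on the column. There are at most $K$ references, each costing total degree $O(|Q|\log q)$. Afterwards, every column takes at most $h$ values on each atom.

The origin of a survivor $w\circ g$ or $w'\circ g$ now records the choice of $w$ or $w'$, and the images under $g$ of $Q$, of $I$ and of the reference labels. There are $q^{O(K)}$ origins. An origin determines the images of the atoms, so it allows at most $bh$ values for each $c(i,j)$. If some $c(i,j)$ takes more than $2bh$ values on the survivors, one value is compatible with at most half of the surviving origins. Impose that value by Lemma \ref{l:content}, with load $O(\log q)$ on $Q$. This happens $O(K\log q)$ times.

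Each $c(i,j)$ now takes at most $2bh$ values, and the whole array takes at most $4\ell\,a!\,b!$ values. While some $c(i,j)$ is not constant, choose a value shared by at most half of the surviving arrays. Exclude each other value by a multilinear factor on that cell. This happens $O(b\log q)$ times, at most once per cell. The load is $O(bh)=O(q^{2/3})$, and the total degree is $O(b^2h\sigma\log q)=O(K|Q|\log q)$. Finally, pin the at most $\sigma$ colours of each cell.

\medskip\noindent{\bf Step 4}: (Revealing stabilizers) Let an orbit $O\subset V$ be partitioned invariantly into nodes $B$, on each of which $G_B$ induces a tame group $P$. For a colouring $\theta$ of $B$, let $\Aut\theta$ be its stabilizer in $P$. \emph{The partition of $O$ into the orbits of the groups $\Aut(\omega|_B)$ can be made the same for all survivors $\omega$, with total degree $O(K|O|\log^2q)$ and load $O(|B|+K\log^2q)$.}

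A \emph{run} for $\theta$ is a chain $P=P^0>P^1>\dots>P^e$ obtained as follows. Choose an orbit $O_j$ of $P^j$ on which $\theta$ is not constant, and a colour class $C_j$ of $\theta|_{O_j}$. Let $P^{j+1}$ be the stabilizer of $C_j$ in $P^j$. Stop when no such orbit is left; then $P^e=\Aut\theta$. Let $\Phi(\theta)$ be the lexicographically least sequence $(|C_0|,\dots,|C_{e-1}|,\infty,\infty,\dots)$ over all runs. For a run attaining it, pick $x_j\in C_j$ and put
\[
\Pi_\theta=\prod_{j<e}\ \prod_{y\in O_j\setminus C_j}(t_{x_j}-t_y).
\]
Suppose that $\Pi_\theta(\theta')\ne0$. The $\theta'$-class of $x_j$ in $O_j$ is contained in $C_j$. At the first $j$ where the inclusion is strict, $\theta'$ has a run with a smaller sequence. If there is no such $j$, the run of $\theta$ is an initial segment of a run for $\theta'$. Therefore
\begin{equation}\label{e:tri}
\Phi(\theta')\le\Phi(\theta),\quad\text{and equality implies }\Aut\theta'=\Aut\theta .
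\end{equation}
Replace the finitely many values of $\Phi$ by their ranks. The sum of $\Phi(\omega|_B)$ over all nodes is constant on each $G$-orbit of colourings; say it is no larger for $w$ than for $w'$. By \eqref{e:tri}, every survivor $\omega$ of $\prod_B\Pi_{w|_B}$ has $\Aut(\omega|_B)=\Aut(w|_B)$ for all $B$.

To bound the degrees, fix a maximal chain of block systems for $P$, and a point $y$. For a subgroup $P'$, the size of $P'y$ is the product, over the members $B'\ni y$ of these systems, of the size of the $P'_{B'}$-orbit of the child of $B'$ containing $y$. Whenever $y\in O_j$, the orbit of $y$ shrinks, so one of the groups induced on children shrinks. By \eqref{e:prim}, this happens $O(K\log^2q)$ times. Also, $x_j$ lies in no later orbit $O_{j'}$. This gives the bounds.

We reduce to the stabilizer of the partition, and call the nodes $B$ \emph{rigid}. Let $\approx$ be the equivalence relation generated by all partitions so obtained. At every later stage, $\approx$ is $G$-invariant, and each colouring $\omega$ in the two current orbits is constant on its classes. Moreover, for a rigid node $B$,
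\begin{equation}\label{e:rigid}
\gamma\in G_B\ \text{ and }\ \omega\circ\gamma=\omega\text{ on }B\quad\Longrightarrow\quad\gamma x\approx x\text{ for all }x\in B .
\end{equation}

\medskip\noindent{\bf Step 5}: (Conclusion) Apply the first available rule below, as long as one is available.
\begin{enumerate}
\item If an active orbit of pairs is moved by no component at level $L$, reveal it. Proposition \ref{p:int}, applied to this orbit at level $L$ with no families, does so with load $O(L\log^2q)$.
\item If an active orbit of vertices is a grid, reveal it by Step 3.
\item If rules 1 and 2 are unavailable, then $X$ is simple at level $K$, by Lemma \ref{l:comp} and Remark \ref{r:sparse}. Let $O$ be an active orbit of vertices, each moved by exactly one component. If the traces on $O$ of the blocks are not contained in rigid nodes, apply Step 4 to these traces. This is allowed by Lemma \ref{l:fam}(e).
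\end{enumerate}
The group induced on a rigid node $B$ remains tame as $G$ shrinks. So, whenever $X$ is simple, Lemma \ref{l:fam}(c) shows that
\begin{equation}\label{e:inside}
\text{if a rigid node $B$ meets a block $Y_1$, then $B\cap X\subset Y_1$.}
\end{equation}
Thus, in rule 3, the earlier rigid nodes induce proper invariant refinements of the new partition of $O$. The number of nodes is at least halved, so each vertex is involved in rule 3 at most $1+\log q$ times. Each point is revealed at most once. The process therefore ends. The nodes in rule 3 have size at most $q/K$, so the degrees used satisfy (i) and (ii).

At the end, $X$ is simple. We show that Proposition \ref{p:int} applies at level $K$, with $E=1$ and $\rho=O(K\log q)$. Let $Y$ be a family with $m$ blocks.

If $m>L$, the action of $\gamma\in G_{Y_1}$ on $Y_1$ is determined by its action on the at most $d$ vertices with the corresponding label. If $Y$ is inner, then $|Y_1|\le K$. In both cases Lemma \ref{l:fam}(b) gives the bound on $\rho$.

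Otherwise $Y$ is not inner and consists of vertices. Let $\Gamma$ be the group of those $\gamma\in G_{Y_1}$ that preserve $\omega$ on $Y_1$. Let $x\in Y_1$ lie in no inner family, and let $O$ be its orbit. As rule 3 is unavailable, $Y_1\cap O$ lies in a rigid node $B$, which $\Gamma$ stabilizes. The group $\Gamma$ preserves $\omega$ on $B\cap X$ by \eqref{e:inside}, and on $B\setminus X$ by invariance. So \eqref{e:rigid} gives $\gamma x\approx x$ for all $\gamma\in\Gamma$.

Now choose one block of each inner family contained in $Y_1$. Together these blocks have at most $q/K^2\le K$ points. The subgroup $\Gamma_0\le\Gamma$ fixing these points has index at most $q^K$. By Lemma \ref{l:fam}(b), each $\gamma\in\Gamma_0$ acts on each of these inner families $Y'$ as an element of $W_{Y'}\le W_Y$. After multiplication by an element of $W_Y$, it therefore satisfies $\gamma x\approx x$ on all of $Y_1$. By Lemma \ref{l:fam}(b) again, it changes the state on $Y$ of no colouring in the two orbits. Hence at most $q^K$ states arise from $\Gamma$, as required.

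Proposition \ref{p:int} now gives a polynomial of load $O(K\log^2q)$ that is nonzero at $w$ and vanishes on the $G$-orbit of $w'$. Multiplying it by the translated polynomials of the earlier reductions gives $\Pi$, which satisfies (i) and (ii). \qed

\end{document}
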